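\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Freeness for long knots and $2$--string links]{A short proof of the freeness theorem for long knots and $2$--string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cubes}[1]{\mathcal{C}_{#1}}
\newcommand{\SCL}{\mathcal{SCL}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\KKhat}{\hat{\mathcal{K}}}
\newcommand{\LLhat}{\hat{\mathcal{L}}}
\newcommand{\PPhat}{\hat{\mathcal{P}}}
\newcommand{\QQhat}{\hat{\mathcal{Q}}}
\newcommand{\SShat}{\hat{\mathcal{S}}}
\newcommand{\up}{{\uparrow}}
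\newcommand{\down}{{\downarrow}}
\newcommand{\updown}{{\updownarrow}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
Batelier and Ducoulombier proved that the space of $2$--string links of linking number zero, together with three copies of the space of long knots, is homotopy equivalent to a free algebra over their colored operad $\SCL$. We give a shorter proof. Like theirs, it starts from the known theorems on knots and on noncentral links. We then show that tying a knot into a link is, up to homotopy, a fibration whose fibers are spaces of annuli. One cut-and-paste argument, the same for all three colors, identifies these fibers. It replaces the JSJ--decomposition, the group theory and the classifying spaces of the original argument.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
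\tableofcontents

\section*{Introduction}

\subsection*{Motivation and context}

Schubert~\cite{Schubert} proved that knot types form a free commutative monoid under connected sum. Budney~\cite{Budney} lifted this to a statement about spaces. The little $2$--cubes operad $\cubes{2}$ acts on a model $\KKhat$ for the space of long knots, and $\KKhat$ is equivalent to the free $\cubes{2}$--algebra on the space $\PPhat$ of prime knots.

A knot can be tied into a $2$--string link in three ways: in the upper strand, in the lower strand, or in both strands at once as a cable. We record these by the colors $\up$, $\down$ and $\updown$. Blair, Burke and Koytcheff~\cite{BBK} showed that the monoid of $2$--string links of linking number zero is the product of three copies of the knot monoid and a free monoid. Burke and Koytcheff~\cite{BK} lifted the free factor to a free $\cubes{1}$--algebra on a space $\QQhat^0$ of noncentral prime links, and asked for an extension to all $2$--string links. Batelier and Ducoulombier~\cite{BD} gave the answer. They built a four-colored operad $\SCL$, made it act on $(\LLhat^0,\KKhat,\KKhat,\KKhat)$, where $\LLhat^0$ models the links of linking number zero, and proved that the action is free up to homotopy.

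Their proof, the only one we know of, views each component of $\LLhat^0$ as the classifying space of a diffeomorphism group. This group is split by cutting the link exterior along three twice-punctured disks and then along three annuli. Each of these surfaces has to be shown invariant under diffeomorphisms, up to isotopy. For the disks, this is extracted from a proof in~\cite{BBK}. For the cabling annulus, it takes the JSJ--decomposition, the computation of a fundamental group, and the description of commuting elements in a free product. Finally, the equivalence so obtained is compared with the action map on fundamental groups.

\subsection*{Present work}

We give a simpler proof of their main theorem.

\begin{Thm*}[Theorem~\ref{main}]
The map of $\SCL$--algebras
\[
\mu\colon \SCL[\QQhat^0,\PPhat,\PPhat,\PPhat]\longrightarrow(\LLhat^0,\KKhat,\KKhat,\KKhat)
\]
is a homotopy equivalence in each color.
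\end{Thm*}

As in~\cite{BD}, we quote the three earlier theorems of~\cite{Budney,BBK,BK}, and we make no attempt to simplify their proofs. What remains is to split off the three copies of $\KKhat$. Call a link $s$--reduced if no nontrivial knot of color $s$ can be factored out of it, and let $\LLhat_s$ be the space of such links.

\begin{Thm*}[Theorem~\ref{split}]
For each $s\in\{\up,\down,\updown\}$, tying a knot of color $s$ gives a homotopy equivalence $\LLhat_s\times\KKhat\to\LLhat$.
\end{Thm*}

The idea is to look at the fibers of this map. To factor a knot out of a given link is to choose a tube around one or both strands, and such a tube is determined, up to a contractible choice, by the annulus that bounds it. Spaces of incompressible annuli have weakly contractible components. So the theorem says only that the annulus which cuts off the largest knot exists and is unique up to isotopy. Existence follows from the additivity of genus. For uniqueness, we note that what is left after the cut contains no further essential annulus of that color, so that any competitor can be pushed out of it.

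Several ingredients come from earlier work. The comparison of the free $\SCL$--algebra with a product of four free algebras is from~\cite{BD}, as is the plan of cutting along annuli, which is carried out there for central links. The use of Hatcher's theorem on spaces of surfaces follows \cite{Budney,BK,BD}. The cut-and-paste technique goes back to Schubert. The closest relative of our uniqueness lemma is a theorem of Flapan, Mellor and Naimi~\cite{FMN}: the local knots on an edge of a $3$--connected spatial graph lie in a ball that is unique up to isotopy. On isotopy classes, the splitting of local knots from string links with any number of strands is proved by Melikhov~\cite{Melikhov}. None of these results is assumed in our proof of Theorem~\ref{split}, apart from Hatcher's theorem.

\subsection*{Organization of the paper}

Section~\ref{spaces} recalls the embedding spaces and Section~\ref{actions} the operad and its action. Section~\ref{freeness} lists the results that we quote, proves the splitting theorem, and deduces the freeness theorem.

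\section*{General framework and notations}

Put $J=[-1,1]$ and $B=J\times D^2$. Manifolds and embeddings are smooth, corners are rounded when necessary, and spaces of embeddings carry the $C^\infty$--topology. Given an embedding $u\colon N\to D^2$, an embedding $J\times N\to B$ \emph{has ends $u$} if it extends smoothly by $\id\times u$ outside $J$. It is \emph{inner} if it maps $(\inter J)\times N$ into $\inter B$. By the uniqueness of collars, prescribing all derivatives along the boundary, instead of only the values, does not change the weak homotopy type of a space of proper embeddings or diffeomorphisms.

Fibrations are Serre fibrations. Those that we use all come from the isotopy extension theorem with parameters \cite{Palais,Cerf}.

\section{Embedding spaces}\label{spaces}

This section fixes the models for knots and links, which are those of~\cite{BD}, and recalls the structure of the monoid of links.

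\subsection{Knot and link spaces}

Let $\iota^\up,\iota^\down\colon D^2\to D^2$ be the dilations onto the disks of radius $\frac18$ centered at $(0,\frac12)$ and $(0,-\frac12)$. The \emph{core} of an embedding $e\colon B\to B$ is the arc $\bar e=e|_{J\times(0,0)}$. The \emph{framing number} of $e$ is the linking number of $\bar e$ with $e|_{J\times(0,1)}$.

\begin{Defn}
A \emph{long knot} is an inner embedding $J\to B$ with ends $(0,0)$. A \emph{$2$--string link} is a pair $f=(f^\up,f^\down)$ of disjoint inner embeddings $J\to B$ with ends $(0,\pm\frac12)$. They form spaces $\KK$ and $\LL$.

A \emph{fat long knot} is an embedding $B\to B$ with ends $\id_{D^2}$ and framing number zero. A \emph{fat $2$--string link} is a pair $l=(l^\up,l^\down)$ of disjoint embeddings $B\to B$ with ends $\iota^\up$, $\iota^\down$ and framing numbers zero. They form spaces $\KKhat$ and $\LLhat$.
\end{Defn}

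\begin{Prop}[Budney~\cite{Budney}, Burke and Koytcheff~\cite{BK}]\label{cores}
Taking cores gives homotopy equivalences $\KKhat\to\KK$ and $\LLhat\to\LL$.
\end{Prop}

We identify components through these maps and write $[f]$ for the class of $f$. Since $\KK$ and $\LL$ are open subsets of affine Fr\'echet spaces, all four spaces have the homotopy type of CW--complexes~\cite{PalaisHtpy}.

\subsection{Tying knots into links}

Define $\Phi_s\colon\LLhat\times\KKhat\to\LLhat$ by
\[
\begin{gathered}
\Phi_\up(l,k)=(l^\up\circ k,\ l^\down),\qquad
\Phi_\down(l,k)=(l^\up,\ l^\down\circ k),\\
\Phi_\updown(l,k)=(k\circ l^\up,\ k\circ l^\down).
\end{gathered}
\]
Stacking makes $\pi_0\KK$ and $\pi_0\LL$ into monoids. Taking for $l$ the trivial link gives morphisms $\varphi^s\colon\pi_0\KK\to\pi_0\LL$. Squeezing $l$ and $k$ into the two halves of $J$ shows that
\begin{equation}\label{pizero}
[\Phi_s(l,k)]=[l]\,\varphi^s[k].
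\end{equation}

A knot or link is \emph{prime} if its class is not invertible and each of its factorizations into two classes has an invertible factor. Let $\PPhat\subset\KKhat$ consist of the prime knots and $\LLhat^0\subset\LLhat$ of the links of linking number zero. Let $\QQhat^0\subset\LLhat^0$ consist of the prime links whose class is not in the image of any $\varphi^s$. Let $\SShat^0\subset\LLhat^0$ be the union of the components in the submonoid generated by $\pi_0\QQhat^0$.

\begin{Thm}[Blair, Burke and Koytcheff~\cite{BBK}; see {\cite[Theorem~1.10]{BD}}]\label{BBKthm}
The map
\[
\pi_0\SShat^0\times(\pi_0\KK)^{3}\to\pi_0\LLhat^0,\qquad
(w,x,y,z)\mapsto w\,\varphi^\up(x)\,\varphi^\down(y)\,\varphi^\updown(z),
\]
is an isomorphism of monoids.
\end{Thm}

We call $x$, $y$ and $z$ the $\up$--, $\down$-- and $\updown$--\emph{coordinates} of a link in $\LLhat^0$.

\section{Operadic actions}\label{actions}

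We recall here what is needed to state the main theorem. That the formulas below define an action is \cite[Theorem~3.9]{BD}; our proof uses only the formulas themselves.

\subsection{The operad $\SCL$}

Let $\cubes{n}$ be the operad of little $n$--cubes in $J^n$. We speak of intervals when $n=1$ and of squares when $n=2$.

\begin{Defn}[Batelier and Ducoulombier~\cite{BD}]
The operad $\SCL$ has colors $o$, $\up$, $\down$ and $\updown$. The operations with output $s\neq o$ have all their inputs of color $s$ and form a copy of $\cubes{2}$. An operation with output $o$ is a tuple of colored little squares in $J^2$ such that
\begin{itemize}
\item each square of color $o$ meets the bottom side of $J^2$;
\item two squares have disjoint interiors if they have the same color, or if one of them has color $o$.
\end{itemize}
Operations are composed by substitution of squares.
\end{Defn}

For $\mathbf n=(n_o,n_\up,n_\down,n_\updown)$, let $\SCL(\mathbf n)$ be the space of operations with output $o$ and with $n_s$ inputs of each color $s$, listed color by color. The group $\Sigma_{\mathbf n}=\prod_s\Sigma_{n_s}$ acts on it. Sorting the squares by color, and projecting those of color $o$ to the horizontal axis, gives a $\Sigma_{\mathbf n}$--equivariant map
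\[
\alpha\colon\SCL(\mathbf n)\to\cubes{1}(n_o)\times\cubes{2}(n_\up)\times\cubes{2}(n_\down)\times\cubes{2}(n_\updown).
\]
The free $\cubes{n}$--algebra on a space $X$ is $\cubes{n}[X]=\coprod_m\cubes{n}(m)\times_{\Sigma_m}X^m$. The free algebra $\SCL[\QQhat^0,\PPhat,\PPhat,\PPhat]$ is $\cubes{2}[\PPhat]$ in each color $s\ne o$. In the color $o$, it is
\[
\mathcal F=\coprod_{\mathbf n}\SCL(\mathbf n)\times_{\Sigma_{\mathbf n}}\bigl((\QQhat^0)^{n_o}\times\PPhat^{n_\up}\times\PPhat^{n_\down}\times\PPhat^{n_\updown}\bigr).
\]
Thus $\alpha$ induces a map $\alpha_*\colon\mathcal F\to\cubes{1}[\QQhat^0]\times\cubes{2}[\PPhat]^{3}$.

\subsection{The action on knots and links}

A fat knot or link can be rescaled so that it lies over a little interval and is standard elsewhere. The action $\lambda$ of $\cubes{1}$ on $\LLhat$ places the $i$th link over the $i$th interval. Budney's action $\kappa$ of $\cubes{2}$ on $\KKhat$ places the $i$th knot over the horizontal projection of the $i$th square and composes the results. When two projections overlap, the knot of the lower square is written on the left. The reverse action $\kappa'$ uses the opposite order. In other words, it is $\kappa$ preceded by the vertical reflection of the configuration of squares.

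The structure map $\mu$ of~\cite{BD} is $\kappa$ in the colors $\up$ and $\down$, and $\kappa'$ in the color $\updown$. In the color $o$, it is the composite
\begin{equation}\label{mu}
\mathcal F\xrightarrow{\ \alpha_*\ }\cubes{1}[\QQhat^0]\times\cubes{2}[\PPhat]^{3}
\xrightarrow{\ \lambda\times\kappa\times\kappa\times\kappa'\ }\SShat^0\times\KKhat^{3}
\xrightarrow{\ \Phi\ }\LLhat^0,
\end{equation}
where
\[
\Phi(l,k_\up,k_\down,k_\updown)=k_\updown\circ l\circ(k_\up\amalg k_\down)
=\Phi_\updown\bigl(\Phi_\down(\Phi_\up(l,k_\up),k_\down),k_\updown\bigr).
\]

\section{Freeness results}\label{freeness}

We will show that the three maps in \eqref{mu} are homotopy equivalences. The first two subsections collect the results that we quote. The third contains the new argument, and the fourth concludes.

\subsection{Tools from $3$--dimensional topology}

Besides the additivity of knot genus, we need two standard facts and one theorem.

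\begin{enumerate}
\item[(T)] \emph{Tubular neighborhoods.} Among embeddings of $B$ into a neighborhood of a given arc, those with prescribed ends and with this arc as core form a space weakly equivalent to $\Omega SO(2)\simeq\mathbb Z$. The integer is the framing number. See the proof of \cite[Proposition~9]{Budney}.
\item[(B)] \emph{Balls.} Every smooth $2$--sphere in $\mathbb R^3$ bounds a ball, by Alexander's theorem. Every diffeomorphism of $S^2$ extends over $D^3$~\cite{Smale}. The group $\Diff(D^3\ \mathrm{rel}\ \del)$ is contractible~\cite{HatcherSmale}.
\end{enumerate}

\begin{Thm}[Hatcher, Ivanov \cite{Hatcher76,Ivanov}; see {\cite[Theorem~1(b)]{HatcherInc}}]\label{hatcher}
Let $M$ be a compact, connected, orientable, irreducible $3$--manifold, and let $A\subset M$ be a properly embedded $\pi_1$--injective annulus. In the space of embeddings $A\to M$ that agree with the inclusion on $\del A$, the component of the inclusion is weakly contractible.
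\end{Thm}

An \emph{exterior} $C_f$ of a knot or link $f$ is the closure of the complement in $B$ of a tubular neighborhood of $f$. It is irreducible: a sphere in its interior bounds a ball in $\inter B$, which misses the strands because they reach $\del B$. When $f$ is a link, $\del C_f$ carries three curves: the meridians $m_\up$ and $m_\down$ of the strands, and $m_\updown=0\times\del D^2$. The meridians form a basis of $H_1(C_f)$ and $m_\updown$ is homologous to their sum. Hence an annulus in $C_f$ whose boundary circles are parallel to $m_s$ is $\pi_1$--injective.

A properly embedded annulus $Z\subset M$ is \emph{parallel} to an annulus $R\subset\del M$ with $\del R=\del Z$ if $Z\cup R$ bounds a solid torus in which $Z$ and $R$ are longitudinal. Two annuli parallel to the same $R$ are isotopic relative to their boundary.

\subsection{The theorems of Budney and of Burke and Koytcheff}

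\begin{Thm}[Budney {\cite[Theorem~11]{Budney}}]\label{budney}
The map $\kappa\colon\cubes{2}[\PPhat]\to\KKhat$ is a homotopy equivalence.
\end{Thm}

The same then holds for $\kappa'$, since reflection is a homeomorphism of $\cubes{2}[\PPhat]$.

\begin{Thm}[Burke and Koytcheff {\cite[Theorem~6.8]{BK}}]\label{bk}
The map $\lambda\colon\cubes{1}[\QQhat^0]\to\SShat^0$ is a homotopy equivalence.
\end{Thm}

\subsection{Splitting off the knots of one color}\label{splitting}

Fix $s\in\{\up,\down,\updown\}$. A link $l$ is \emph{$s$--reduced} if $[l]=[l']\,\varphi^s[k]$ implies that $k$ is trivial. These links form a union of components $\LLhat_s\subset\LLhat$.

\begin{Thm}\label{split}
The map $\Phi_s\colon\LLhat_s\times\KKhat\to\LLhat$ is a homotopy equivalence.
\end{Thm}

We first replace $\Phi_s$ by a fibration. Choose a radial embedding $\rho\colon D^2\to\inter D^2$ that is the identity on $\frac34D^2$, and put $j=\id_J\times\rho$. Set $u_\updown=\rho$, and $u_s=\iota^s\circ\rho$ for $s\neq\updown$. The only role of $\rho$ is to keep the annuli below away from $J\times\del D^2$.

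\begin{Defn}
A \emph{tube} is an inner embedding $e\colon B\to B$ with ends $u_s$ and framing number zero. Its \emph{wall} is the annulus $e(J\times\del D^2)$. It \emph{encloses} a link $f\in\LL$ if its wall misses $f$. Let $\TT$ be the space of pairs $(f,e)$ such that $e$ encloses $f$, and let $p\colon\TT\to\LL$ be the projection.
\end{Defn}

The map $p$ is a fibration, because a family of isotopies of $f$ extends to a family of isotopies of $B$ fixing $\del B$, which carries the tubes along.

If $e$ encloses $f$, the position of the endpoints shows that $f^s$ lies inside $e$ and the other strand outside, or that both lie inside when $s=\updown$. So $e$ separates $f$ into a link and a knot. Define $\sigma\colon\TT\to\LL\times\KK$ by
\[
\sigma(f,e)=
\begin{cases}
\bigl(e^{-1}\circ f,\ \bar e\bigr)&\text{if }s=\updown,\\
\bigl((\bar e,f^\down),\ e^{-1}\circ f^\up\bigr)&\text{if }s=\up.
\end{cases}
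\]
The color $\down$ is always treated like $\up$, with the strands exchanged.

\begin{Lem}\label{model}
The map $\sigma$ is a weak equivalence. There is a weak equivalence $\tau\colon\LLhat\times\KKhat\to\TT$ such that $\sigma\tau(l,k)=(\bar l,\bar k)$ and $p\tau$ is homotopic to the map $(l,k)\mapsto\overline{\Phi_s(l,k)}$.
\end{Lem}

\begin{proof}
For $s=\updown$, the data $(f,e)$ amount to an arbitrary link $e^{-1}\circ f$ and a tube $e$. For $s=\up$, they amount to a tube $e$ with a disjoint strand $f^\down$, and an arbitrary knot $e^{-1}\circ f^\up$. In these coordinates, $\sigma$ just replaces $e$ by its core. This is a fibration with weakly contractible fibers, by (T).

Define $\tau(l,k)=(f,e)$ by
\begin{align*}
e&=k\circ j,&f&=e\circ\bar l&&\text{if }s=\updown,\\
e&=l^\up\circ j,&f&=(e\circ\bar k,\ \bar l^\down)&&\text{if }s=\up.
\end{align*}
Then $\sigma\tau(l,k)=(\bar l,\bar k)$, so $\tau$ is a weak equivalence by Proposition~\ref{cores}. The linear isotopy from $j$ to the identity deforms $f$ into the core of $\Phi_s(l,k)$.
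\end{proof}

By this lemma and \eqref{pizero}, $\sigma(f,e)=(l,k)$ implies $[f]=[l]\,\varphi^s[k]$. Since $p$ is a fibration, every such factorization of $[f]$ is realized by a tube enclosing $f$. We call $e$ \emph{maximal} for $f$ if $l$ is $s$--reduced.

We now describe the fibers of $p$. Let $\Ann_f$ be the space of inner embeddings $J\times\del D^2\to B$ that miss $f$ and have ends $u_s|_{\del D^2}$.

\begin{Lem}\label{walls}
The components of $p^{-1}(f)$ are weakly contractible. The image of any element of $\Ann_f$ is the wall of a tube enclosing $f$. Two such tubes lie in the same component if their walls are isotopic in $B\smallsetminus f$ relative to the boundary.
\end{Lem}

\begin{proof}
Let $E$ be the space of tubes enclosing $f$, with the condition on the framing number dropped. It contains $p^{-1}(f)$ as a union of components. Restriction is a fibration $E\to\Ann_f$. An element of $\Ann_f$ and the two end disks form a parametrized sphere. By (B), it extends to an embedding of $B$, and the space of extensions is contractible. Thus $E\to\Ann_f$ is a surjective weak equivalence. A compact family in $\Ann_f$ lies in some exterior $C_f$, so the components of $\Ann_f$ are weakly contractible by Theorem~\ref{hatcher}.

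Up to isotopy, two parametrizations of a given wall differ by a power of the Dehn twist, and this twist changes the framing number by $\pm1$. So each wall has exactly one isotopy class of parametrizations of framing number zero. The last two claims follow.
\end{proof}

Let $A$ be the wall of a tube $e$ enclosing $f$, and write $\sigma(f,e)=(l,k)$. Choose an exterior $C_f$ that contains $A$. The two circles of $\del A$ bound an annulus $R\subset\del C_f$ with core $m_s$, and $A$ cuts $C_f$ into two pieces:
\[
K_A\cong C_k,\quad\text{with boundary }A\cup R,\qquad\text{and}\qquad M_A\cong C_l.
\]
The piece $K_A$ is outside the tube if $s=\updown$, and inside it otherwise. In both cases the core of $A$ is a meridian of $k$ in $\del C_k$, and is the curve $m_s$ in $\del C_l$. From here on, the three colors behave identically.

\begin{Lem}\label{parallel}
Let $l$ be $s$--reduced and let $R\subset\del C_l$ be an annulus whose core is isotopic to $m_s$. Every properly embedded annulus $Z\subset C_l$ with $\del Z=\del R$ is parallel to $R$.
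\end{Lem}

\begin{proof}
After shrinking the tubular neighborhood and applying an ambient isotopy, we may assume that $R$ is the annulus described above and that $Z$ is the image of an element of $\Ann_l$. By Lemma~\ref{walls}, $Z$ is the wall of a tube enclosing $l$. This gives a factorization $[l]=[l']\,\varphi^s[k]$, in which $k$ must be trivial. Hence $K_Z\cong C_k$ is a solid torus, and the core of $Z$, being a meridian of $k$, is a longitude of it.
\end{proof}

\begin{Lem}\label{unique}
The walls of any two maximal tubes for $f$ are isotopic in $B\smallsetminus f$ relative to the boundary.
\end{Lem}

\begin{proof}
Call the walls $A$ and $A'$, and choose an exterior $C_f$ containing both. They have the common boundary $\del R$. Let $F$ be a parallel copy of $A'$, pushed slightly into $K_{A'}$, so that $\del F\subset\inter R$. Isotope $A$ relative to its boundary so that it meets $F$ transversely in as few circles as possible. We claim that $A\cap F=\emptyset$.

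Both annuli are $\pi_1$--injective, so a circle of $A\cap F$ that bounds a disk in one of them does so in the other. If there is such a circle, take one that is innermost in $F$. Its two disks form a sphere, which bounds a ball. Pushing $A$ across this ball reduces the number of circles, a contradiction.

All the circles are therefore essential in both annuli. They cut $F$ into annuli that lie alternately in $K_A$ and $M_A$. The two outermost ones lie in $K_A$, because $\del F\subset\inter R$. So if $A\cap F\neq\emptyset$, some piece $Z$ of $F$ lies in $M_A$ and has both boundary circles on $A$. By Lemma~\ref{parallel}, applied to $M_A$, the annulus $Z$ is parallel to the subannulus of $A$ bounded by $\del Z$. Push this subannulus across the solid torus between them and slightly beyond $Z$. This removes the two circles $\del Z$ from $A\cap F$ and creates none, again a contradiction. The claim is proved.

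It follows that $A$ lies in the piece $M_F$ of $C_f$ cut along $F$ that contains $\del R$. This piece is $M_{A'}$ with a collar attached along $A'$, so it too is the exterior of an $s$--reduced link. In its boundary, $\del A=\del A'$ bounds the annulus $F\cup(R\cap M_F)$, whose core is $m_s$. By Lemma~\ref{parallel}, both $A$ and $A'$ are parallel to this annulus. They are therefore isotopic relative to the boundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Let $\TT^{\max}\subset\TT$ consist of the pairs $(f,e)$ with $e$ maximal for $f$. It is a union of components, so $p\colon\TT^{\max}\to\LL$ is a fibration.

Its fibers are nonempty. Indeed, in a factorization $[f]=[l]\,\varphi^s[k]$, the knot $k$ is a connected summand of a strand of $f$, so its genus is bounded in terms of $f$. Choose a factorization in which this genus is largest. If $[l]=[l']\,\varphi^s[k']$, then $[f]=[l']\,\varphi^s[k'\# k]$, so $k'$ has genus zero and is trivial. Thus $l$ is $s$--reduced.

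By Lemmas~\ref{walls} and~\ref{unique}, each fiber is a single weakly contractible component of $p^{-1}(f)$. Hence $p\colon\TT^{\max}\to\LL$ is a weak equivalence. By Lemma~\ref{model}, so is $\tau\colon\LLhat_s\times\KKhat\to\TT^{\max}$, and their composite is homotopic to $\Phi_s$ followed by the equivalence $\LLhat\to\LL$. So $\Phi_s$ is a weak equivalence. It is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{Rem}
This subsection does not use Theorems~\ref{BBKthm}, \ref{budney} or~\ref{bk}, nor the fact that there are only two strands. For string links with $n\geq2$ strands, take one color for each strand and the color $\updown$ for all strands together, and let $\rho$ be the identity near all the endpoints. Theorem~\ref{split} then holds with the same proof.
\end{Rem}

\subsection{The free $\SCL$--algebra}

\begin{Thm}[Batelier and Ducoulombier {\cite[Theorem~4.11]{BD}}]\label{main}
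The map
\[
\mu\colon \SCL[\QQhat^0,\PPhat,\PPhat,\PPhat]\longrightarrow(\LLhat^0,\KKhat,\KKhat,\KKhat)
\]
is a homotopy equivalence in each color.
\end{Thm}

\begin{proof}
In the colors $\up$, $\down$ and $\updown$, this is Theorem~\ref{budney}. In the color $o$, we examine the three maps of \eqref{mu}.

The map $\alpha$ has an equivariant homotopy inverse $\beta$. It turns each interval $I$ into the square $I\times[-1,0]$ of color $o$, and compresses all the other squares into the upper half of $J^2$ by $y\mapsto(y+1)/2$. The straight-line homotopies from the identity to $\alpha\beta$ and to $\beta\alpha$ are equivariant and move only vertical coordinates. They preserve disjointness within each color. Suppose that a square of color $o$ with top at height $h$ and a square of another color with bottom at height $a$ have overlapping projections. Then $h\leq a$, and the inequality
\[
(1-t)h\leq(1-t)a+t(a+1)/2
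\]
shows that their interiors stay disjoint at every time $t$. So $\alpha$ is an equivariant homotopy equivalence, and $\alpha_*$ is a homotopy equivalence.

The second map is a homotopy equivalence by Theorems~\ref{budney} and~\ref{bk}.

For the third map, use Theorem~\ref{BBKthm} to define unions of components
\[
\SShat^0=X_0\subset X_1\subset X_2\subset X_3=\LLhat^0
\]
by allowing first the $\up$--coordinate, then the $\down$--coordinate, and then the $\updown$--coordinate to be nontrivial. A link $l\in\LLhat^0$ with trivial $s$--coordinate is $s$--reduced: if $[l]=[l']\,\varphi^s[k]$, then $l'\in\LLhat^0$, so $k$ is a summand of this coordinate and is trivial. By Theorem~\ref{split} and \eqref{pizero}, we therefore have homotopy equivalences
\[
\Phi_\up\colon X_0\times\KKhat\to X_1,\qquad
\Phi_\down\colon X_1\times\KKhat\to X_2,\qquad
\Phi_\updown\colon X_2\times\KKhat\to X_3.
\]
Applying them in turn gives $\Phi$, which is thus a homotopy equivalence.
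\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
E.~Batelier and J.~Ducoulombier.
\newblock Operadic actions on long knots and $2$--string links.
\newblock {\em Algebr. Geom. Topol.}, 23(2):833--882, 2023. arXiv:2005.06036.

\bibitem{BBK}
R.~Blair, J.~Burke, and R.~Koytcheff.
\newblock A prime decomposition theorem for the 2-string link monoid.
\newblock {\em J. Knot Theory Ramifications}, 24(2):1550005, 2015.

\bibitem{Budney}
R.~Budney.
\newblock Little cubes and long knots.
\newblock {\em Topology}, 46(1):1--27, 2007.

\bibitem{BK}
J.~Burke and R.~Koytcheff.
\newblock A colored operad for string link infection.
\newblock {\em Algebr. Geom. Topol.}, 15(6):3371--3408, 2015.

\bibitem{Cerf}
J.~Cerf.
\newblock Topologie de certains espaces de plongements.
\newblock {\em Bull. Soc. Math. France}, 89:227--380, 1961.

\bibitem{FMN}
E.~Flapan, B.~Mellor, and R.~Naimi.
\newblock Spatial graphs with local knots.
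\newblock {\em Rev. Mat. Complut.}, 25:493--510, 2012. arXiv:1010.0479.

\bibitem{Hatcher76}
A.~Hatcher.
\newblock Homeomorphisms of sufficiently large $P^2$--irreducible $3$--manifolds.
\newblock {\em Topology}, 15:343--347, 1976.

\bibitem{HatcherSmale}
A.~Hatcher.
\newblock A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq\mathrm{O}(4)$.
\newblock {\em Ann. of Math. (2)}, 117(3):553--607, 1983.

\bibitem{HatcherInc}
A.~Hatcher.
\newblock Spaces of incompressible surfaces.
\newblock arXiv:math/9906074, 1999.

\bibitem{Ivanov}
N.~V. Ivanov.
\newblock Diffeomorphism groups of Waldhausen manifolds.
\newblock {\em J. Soviet Math.}, 12(1):115--118, 1979.

\bibitem{Melikhov}
S.~A. Melikhov.
\newblock Local knots and the prime factorization of links.
\newblock arXiv:2511.19579, 2025.

\bibitem{Palais}
R.~S. Palais.
\newblock Local triviality of the restriction map for embeddings.
\newblock {\em Comment. Math. Helv.}, 34:305--312, 1960.

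\bibitem{PalaisHtpy}
R.~S. Palais.
\newblock Homotopy theory of infinite dimensional manifolds.
\newblock {\em Topology}, 5:1--16, 1966.

\bibitem{Schubert}
H.~Schubert.
\newblock Die eindeutige Zerlegbarkeit eines Knotens in Primknoten.
\newblock {\em S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl.}, 1949(3):57--104, 1949.

\bibitem{Smale}
S.~Smale.
\newblock Diffeomorphisms of the $2$--sphere.
\newblock {\em Proc. Amer. Math. Soc.}, 10:621--626, 1959.

\end{thebibliography}

\end{document}
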